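\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\poly}{\Pi}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Projection error in the unit ball: a short proof]{A short proof of the Sobolev norm bound on the orthogonal polynomial projection error in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Figueroa's Sobolev norm error bound for the $\LL^2$-orthogonal projection onto polynomials in the unit ball with weight $(1-\norm{x}^2)^\alpha$, $\alpha > -1$.
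Each derivative of the error is itself a projection error for another weight, so by Lebesgue's lemma it suffices to bound the norm of that other projector.
This takes one integration by parts and Bernstein's inequality.
No differentiation-projection commutator has to be computed.
\end{abstract}
\maketitle

\section{Introduction}

Canuto and Quarteroni \cite{CQ} showed in 1982 that truncating the Legendre series of a function in $\HH^l(-1,1)$ at degree $N$ leaves an error of order $N^{3/2-l}$ in $\HH^1(-1,1)$.
Bounds of this kind were later obtained for Gegenbauer and Jacobi weights on the interval \cite{Guo,Xu}, and by Figueroa for the disk \cite{FigDisk} and for the ball of any dimension \cite{FigBall}.

Our aim is a simpler proof of the last of these results.
Its statement requires the following notation.
On the open unit ball $B^d \subset \Real^d$ put $W_\alpha(x) = (1-\norm{x}^2)^\alpha$.
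For $\alpha > -1$ let $\LL^2_\alpha$ be the Lebesgue space with squared norm $\norm{u}_\alpha^2 = \int_{B^d} \abs{u}^2 W_\alpha$ and inner product $\langle\cdot,\cdot\rangle_\alpha$.
The functions whose weak derivatives up to order $l$ lie in $\LL^2_\alpha$ form the space $\HH^l_\alpha$, with $\norm{u}_{\HH^l_\alpha}^2 = \sum_{k=0}^l \norm{\nabla_k u}_\alpha^2$, where $\nabla_k$ is the $k$-fold gradient.
Lastly, $\poly^d_N$ consists of the polynomials of total degree at most $N$, and $S^\alpha_N \colon \LL^2_\alpha \to \poly^d_N$ is the orthogonal projector.

\begin{thm}[{\cite[Th.~1.1]{FigBall}}]\label{thm:main}
Let $d \geq 1$, $\alpha > -1$, and let $1 \leq r \leq l$ be integers.
There is a constant $C = C(d,\alpha,l,r)$ such that, for every integer $N \geq 1$,
\begin{equation}\label{main}
(\forall\,u\in\HH^l_\alpha) \quad \norm{u - S^\alpha_N u}_{\HH^r_\alpha} \leq C N^{-1/2+2r-l} \norm{u}_{\HH^l_\alpha}.
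\end{equation}
\end{thm}

The proof in \cite{FigBall} centers on the commutator $\partial_j S^\alpha_N - S^\alpha_N \partial_j$.
It derives connection formulas between the orthogonal polynomial spaces of $W_\alpha$ and $W_{\alpha+1}$, evaluates the commutator as a telescoping sum, and estimates the surviving terms with a norm identity.
Higher derivatives are then reached by an induction that uses a Markov inequality.
That inequality, the $\LL^2_\alpha$ error bound and the density of smooth functions in $\HH^l_\alpha$ are imported from other works.
Benavides and Figueroa \cite{BF} carry this scheme over to Dunkl operators, and Xu's proof on the interval \cite[Th.~2.6]{Xu} also rests on a commutator formula and an induction.

We treat a derivative $\partial_\gamma$ of any order $k \geq 1$ in a single step, starting from the known identity
\begin{equation*}
\partial_\gamma (u - S^\alpha_N u) = (I - S^{\alpha+k}_{N-k})\,\partial_\gamma u.
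\end{equation*}
The projector $S^{\alpha+k}_{N-k}$ is not orthogonal in $\LL^2_\alpha$, but we show in a few lines that its norm there is $O(N^{k-1/2})$.
The distance in $\LL^2_\alpha$ from $\partial_\gamma u$ to $\poly^d_{N-k}$ is $O(N^{k-l})$.
By Lebesgue's lemma the error is bounded by the product of these two orders, and this is \eqref{main}.

Section~\ref{sec:prelim} contains an integration by parts formula and the inequalities of Bernstein and Jackson type that follow from it.
These facts are known; we prove them so that the references are needed for attribution only.
Section~\ref{sec:shift} contains the identity above and the bound on the projector, which is the new step.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

Throughout, $\alpha > -1$ is arbitrary and $C$ denotes constants that depend only on $d$, $\alpha$ and the integers $k$, $l$, $r$.
Functions are real-valued; the complex case follows by separating real and imaginary parts.

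\section{Orthogonal polynomials and integration by parts}\label{sec:prelim}

Set $\poly^d_{-1} = \{0\}$ and, for $k \geq 0$, let $\mathcal{V}^\alpha_k$ be the $\LL^2_\alpha$-orthogonal complement of $\poly^d_{k-1}$ in $\poly^d_k$.
Since $W_\alpha$ is integrable, polynomials are dense in $\LL^2_\alpha$ by the Weierstrass theorem.
Hence each $u \in \LL^2_\alpha$ is the sum of its components $u_k \in \mathcal{V}^\alpha_k$.
Projectors act entrywise on arrays, and we write $E_n(u) := \norm{u - S^\alpha_n u}_\alpha$.

Call a polynomial vector field $F$ \emph{tangential} if $x \cdot F = W_1 g$ for some polynomial $g$.
In that case
\begin{equation*}
\delta F := -W_\alpha^{-1} \dive(W_\alpha F) = 2\alpha g - \dive F
\end{equation*}
is a polynomial, and $\deg F \leq n+1$ implies $\delta F \in \poly^d_n$.

\begin{lemma}\label{lem:Green}
Let $u \in \HH^1_\alpha$ and let $F$ be tangential. Then
\begin{equation}\label{Green}
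\langle \nabla u, F \rangle_\alpha = \langle u, \delta F \rangle_\alpha.
\end{equation}
In particular, $\langle \nabla u, F \rangle_\alpha = 0$ if $S^\alpha_n u = 0$ and $\deg F \leq n+1$.
\end{lemma}
\begin{proof}
Take $\chi \in \CC^\infty(\Real)$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $t = W_1/\varepsilon$ with $\varepsilon > 0$.
The field $\chi(t) W_\alpha F$ is smooth and compactly supported in $B^d$, so the definition of the weak gradient gives
\begin{equation*}
\langle \nabla u, \chi(t) F \rangle_\alpha = \langle u, \chi(t)\,\delta F + 2t\chi'(t)\,g \rangle_\alpha.
\end{equation*}
As $\varepsilon \to 0$, we have $\chi(t) \to 1$ and $t\chi'(t) \to 0$ pointwise and boundedly in $B^d$.
Dominated convergence yields \eqref{Green}.
\end{proof}

The symmetric matrix $A(x) = I - xx^{\mathsf T}$ satisfies $W_1 I \leq A \leq I$ in $B^d$.
For every polynomial field $G$ the field $AG$ is tangential, because $x \cdot AG = W_1\,x \cdot G$.
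Define the symmetric form $a(u,v) := \langle \nabla u, A \nabla v \rangle_\alpha$ and, for polynomials $p$,
\begin{equation*}
Lp := \delta(A\nabla p) = (x\cdot\nabla)^2 p + (d+2\alpha)\,x\cdot\nabla p - \Delta p.
\end{equation*}
By \eqref{Green}, $a(u,p) = \langle u, Lp \rangle_\alpha$ for $u \in \HH^1_\alpha$.
Let $\lambda_k := k(k+d+2\alpha)$ and $p \in \mathcal{V}^\alpha_k$.
Euler's identity for homogeneous polynomials shows that $Lp - \lambda_k p \in \poly^d_{k-1}$.
This polynomial is also orthogonal to every $q \in \poly^d_{k-1}$, since $\langle Lp, q \rangle_\alpha = \langle p, Lq \rangle_\alpha = 0$.
It therefore vanishes, and we obtain the classical differential equation \cite[\S~5.2]{DX} in the weak form
\begin{equation}\label{eigen}
(\forall\,u \in \HH^1_\alpha)\ (\forall\,p \in \mathcal{V}^\alpha_k) \quad a(u,p) = \lambda_k \langle u, p \rangle_\alpha.
\end{equation}
As $d+2\alpha > -1$, the sequence $(\lambda_k)_{k \geq 0}$ is increasing and $k^2 \leq C\lambda_k$.

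\begin{lemma}\label{lem:BJ}
For every integer $n \geq 0$,
\begin{align}
(\forall\,p\in\poly^d_n) \quad & \norm{\nabla p}_{\alpha+1} \leq \lambda_n^{1/2} \norm{p}_\alpha, \label{Bernstein}\\
(\forall\,u\in\HH^1_\alpha) \quad & E_n(u) \leq \lambda_{n+1}^{-1/2} E_{n-1}(\nabla u). \label{Jackson}
\end{align}
\end{lemma}
\begin{proof}
From $W_1 I \leq A$ and \eqref{eigen},
\begin{equation*}
\norm{\nabla p}_{\alpha+1}^2 \leq a(p,p) = \sum_{k=0}^n \lambda_k \norm{p_k}_\alpha^2 \leq \lambda_n \norm{p}_\alpha^2.
\end{equation*}
For \eqref{Jackson}, let $m > n$, $q = \sum_{k=n+1}^m u_k$ and $G = S^\alpha_{n-1} \nabla u$.
By \eqref{eigen}, both $a(q,q)$ and $a(u,q)$ equal $\sum_{k=n+1}^m \lambda_k \norm{u_k}_\alpha^2$.
Since $S^\alpha_n q = 0$ and $\deg AG \leq n+1$, Lemma~\ref{lem:Green} gives $\langle \nabla q, AG \rangle_\alpha = 0$.
Thus, using $A^2 \leq A$,
\begin{equation*}
a(q,q) = \langle \nabla u - G, A\nabla q \rangle_\alpha \leq E_{n-1}(\nabla u)\,a(q,q)^{1/2}.
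\end{equation*}
It follows that $\lambda_{n+1} \norm{q}_\alpha^2 \leq a(q,q) \leq E_{n-1}(\nabla u)^2$. Now let $m \to \infty$.
\end{proof}

\begin{remark}
This way of deriving \eqref{Bernstein} is standard; see \cite[\S~4]{BX}.
Pi\~nar and Xu \cite{PX} prove finer estimates of the type \eqref{Jackson}, in which the angular derivatives are kept separate.
\end{remark}

\section{Projectors associated with different weights}\label{sec:shift}

We begin with the effect of differentiation, for which see also \cite[Prop.~3.2]{FigBall}, \cite[Lem.~3.1]{PX} and \cite[\S~2]{Xu}.
Note that $\norm{\cdot}_{\alpha+1} \leq \norm{\cdot}_\alpha$, so $\HH^m_\alpha \subset \HH^m_{\alpha+1}$ for all $m \geq 0$.

\begin{proposition}\label{pro:commute}
Let $\gamma$ be a multi-index of order $k$, where $1 \leq k \leq n$. Then
\begin{equation*}
(\forall\,u\in\HH^k_\alpha) \quad \partial_\gamma S^\alpha_n u = S^{\alpha+k}_{n-k}\,\partial_\gamma u.
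\end{equation*}
\end{proposition}
\begin{proof}
Let $q \in \poly^d_{n-1}$ and let $e_j$ be the $j$-th coordinate vector.
Lemma~\ref{lem:Green}, applied to $u - S^\alpha_n u$ and $F = W_1 q\,e_j$, gives $\langle \partial_j u - \partial_j S^\alpha_n u, q \rangle_{\alpha+1} = 0$.
As $\partial_j S^\alpha_n u \in \poly^d_{n-1}$, this is the case $k = 1$.
The general case follows by iteration.
\end{proof}

The next inequality is the heart of the proof.

\begin{proposition}\label{pro:key}
Let $n \geq 0$, $v \in \LL^2_\alpha$ and $p = S^{\alpha+1}_n v$. Then
\begin{equation}\label{key}
\norm{p}_\alpha^2 \leq \frac{n+d+2\alpha+2}{\alpha+1}\,\norm{v}_\alpha \norm{p}_{\alpha+1}.
\end{equation}
\end{proposition}
\begin{proof}
Put $c = \alpha+1+d/2$ and $q = x\cdot\nabla p + cp$.
The tangential field $F = W_1 x$ has $\delta F = 2(\alpha+1) - 2cW_1$, so \eqref{Green} with $u = p^2/2$ is the first equality in
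\begin{equation}\label{swap}
(\alpha+1)\norm{p}_\alpha^2 = \langle p, q \rangle_{\alpha+1} = \langle v, q \rangle_{\alpha+1} \leq \norm{v}_\alpha \norm{q}_{\alpha+2}.
\end{equation}
The second equality holds because $q \in \poly^d_n$.
The last step is the Cauchy--Schwarz inequality with $W_{\alpha+1} = W_\alpha^{1/2} W_{\alpha+2}^{1/2}$.
Finally, \eqref{Bernstein} with $\alpha+1$ in place of $\alpha$ gives
\begin{equation*}
\norm{q}_{\alpha+2} \leq \bigl(\sqrt{n(n+2c)} + c\bigr) \norm{p}_{\alpha+1} \leq (n+2c) \norm{p}_{\alpha+1}. \qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{cor:norm}
For all integers $k \geq 1$ and $n \geq 0$,
\begin{equation*}
(\forall\,v\in\LL^2_\alpha) \quad \norm{S^{\alpha+k}_n v}_\alpha \leq C (n+1)^{k-1/2} \norm{v}_\alpha.
\end{equation*}
\end{corollary}
\begin{proof}
In \eqref{key} we have $\norm{p}_{\alpha+1} \leq \norm{v}_{\alpha+1} \leq \norm{v}_\alpha$, which settles $k = 1$.
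Taking instead $v = p \in \poly^d_n$ in \eqref{key} gives the Schur-type inequality
\begin{equation}\label{Schur}
(\forall\,p\in\poly^d_n) \quad \norm{p}_\alpha \leq C(n+1) \norm{p}_{\alpha+1}.
\end{equation}
For $k \geq 2$, apply \eqref{Schur} with the parameters $\alpha, \dotsc, \alpha+k-2$, and then the case $k = 1$ with the parameter $\alpha+k-1$:
\begin{equation*}
\norm{S^{\alpha+k}_n v}_\alpha \leq C(n+1)^{k-1} \norm{S^{\alpha+k}_n v}_{\alpha+k-1} \leq C(n+1)^{k-1/2} \norm{v}_{\alpha+k-1}.
\end{equation*}
The last norm is at most $\norm{v}_\alpha$.
\end{proof}

\begin{remark}[Relation to earlier inequalities]
The integration by parts that opens \eqref{swap} is of Rellich type.
It is taken from the proof of \cite[Prop.~3.4]{FigBall}, where it compares two inner products on a single space $\mathcal{V}^{\alpha+1}_k$.
What we add is to apply it to the whole projection $p$ and then to replace $p$ by $v$ in one factor.
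This replacement is what makes connection formulas unnecessary.
The inequality \eqref{Schur} is known \cite{FigDisk,BF}; here it is a special case of \eqref{key} and needs no argument of its own.
The product form of \eqref{key} resembles the trace estimate of Melenk and Wurzer \cite{MW} for the $\LL^2$ projection on triangles and tetrahedra.
\end{remark}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $S^\alpha_N$ is bounded from $\LL^2_\alpha$ to $\HH^r_\alpha$, because all norms on $\poly^d_N$ are equivalent.
The finitely many $N < l$ can therefore be absorbed into $C$, and we assume $N \geq l$.
For $0 \leq k \leq l$, apply \eqref{Jackson} entrywise $l-k$ times.
Every degree $n$ involved satisfies $n \geq N-l+1 \geq N/l$, so
\begin{equation}\label{iterated}
E_{N-k}(\nabla_k u) \leq C N^{k-l} E_{N-l}(\nabla_l u).
\end{equation}
The case $k = 0$ bounds $\norm{u - S^\alpha_N u}_\alpha$.

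For $1 \leq k \leq r$, let $w = \nabla_k u - S^\alpha_{N-k} \nabla_k u$, so that $\norm{w}_\alpha = E_{N-k}(\nabla_k u)$.
By Proposition~\ref{pro:commute}, and because $I - S^{\alpha+k}_{N-k}$ annihilates $\poly^d_{N-k}$,
\begin{equation*}
\nabla_k(u - S^\alpha_N u) = (I - S^{\alpha+k}_{N-k}) \nabla_k u = (I - S^{\alpha+k}_{N-k})\,w.
\end{equation*}
Corollary~\ref{cor:norm} and \eqref{iterated} now give
\begin{equation*}
\norm{\nabla_k(u - S^\alpha_N u)}_\alpha \leq C N^{k-1/2} \norm{w}_\alpha \leq C N^{-1/2+2k-l} E_{N-l}(\nabla_l u).
\end{equation*}
Adding the bounds for $k = 0, \dotsc, r$, we arrive at
\begin{equation}\label{strong}
\norm{u - S^\alpha_N u}_{\HH^r_\alpha} \leq C N^{-1/2+2r-l} E_{N-l}(\nabla_l u).
\end{equation}
Since $E_{N-l}(\nabla_l u) \leq \norm{\nabla_l u}_\alpha \leq \norm{u}_{\HH^l_\alpha}$, this proves \eqref{main}.
\end{proof}

\begin{remark}[A smaller right-hand side]
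The bound \eqref{strong}, valid for $N \geq l$, is slightly stronger than \eqref{main}.
It is the counterpart on the ball of the form that Xu obtained on the interval \cite[Th.~2.6]{Xu}.
In particular, for each fixed $u \in \HH^l_\alpha$ the error in \eqref{main} is $o(N^{-1/2+2r-l})$.
\end{remark}

\subsection*{Conclusion}

Theorem~\ref{thm:main} follows, in its full range of parameters, from the formula \eqref{Green} applied to the fields $AG$, $W_1 q\,e_j$ and $W_1 x$.
The connection formulas, the parity relation, the commutator identity, the induction on commutators and the Sobolev density theorem used in \cite{FigBall} all drop out.
The argument also accounts for the exponent: it is the sum of $r-1/2$, from the norm of a projector, and $r-l$, from best approximation.

\end{document}
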